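\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\se}{\operatorname{se}}
\newcommand{\kelly}{\operatorname{kelly}}
\newcommand{\wheel}{\operatorname{wheel}}
\newcommand{\Kel}{\mathrm{Kelly}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\let\le\leqslant
\let\ge\geqslant
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep}

\begin{document}
\title{Forcing the Kelly poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelly showed how to fit an arbitrarily large standard example into a planar diagram. We prove that, once any minor is excluded, his construction is unavoidable: if a poset has a $K_t$-minor-free cover graph and contains a sufficiently large standard example, then it contains a large Kelly poset. Among classes closed under subgraphs, excluding a minor is also necessary for this. We then prove a gluing theorem, which transfers bounds on dimension in terms of standard examples from the pieces of a tree-decomposition of bounded adhesion to the whole poset. As a result, large dimension forces a large Kelly poset for a family of cover graphs that includes the planar graphs, the graphs of bounded treewidth, the apex graphs and the $K_{3,3}$-minor-free graphs.
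\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We take for granted the basic language of finite posets, including cover graphs, linear extensions and the dimension of Dushnik and Miller~\cite{DM41}. From graph theory we use planarity, minors and tree-decompositions. A poset $P$ \emph{contains} $Q$ if some subposet of $P$ is isomorphic to $Q$, and $[n]:=\{1,\dots,n\}$.

The \emph{standard example} $S_n$ consists of minimal elements $a_1,\dots,a_n$ and maximal elements $b_1,\dots,b_n$, with $a_i<b_j$ exactly when $i\ne j$. It has dimension $n$. We write $\se(P)$ for the largest $n\ge2$ such that $P$ contains $S_n$, and put $\se(P):=1$ if there is none. A class of posets is \emph{$\dim$-bounded} if $\dim(P)$ is bounded by a function of $\se(P)$ on the class. This paper is motivated by the following conjecture of Blake, Hodor, Micek, Seweryn, and Trotter~\cite{PD1}.

\begin{conjecture}\label{con:minor}
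For every $t$, the posets whose cover graphs have no $K_t$ minor form a $\dim$-bounded class.
\end{conjecture}

We do not settle this conjecture. We determine, for every $t$, which subposet it would force. We also remove clique-sums and apex vertices from the problem, and this proves new cases of it. After stating these results, we collect the necessary tools in Section~\ref{sec:background}. The proofs occupy Sections~\ref{sec:kelly} and~\ref{sec:gluing}, and Section~\ref{sec:open} describes what is left.

For $k\ge3$, the \emph{Kelly poset} $\Kel_k$ has elements $a_i,b_i$ for $i\in[k]$ and $c_i,d_i$ for $i\in[k-1]$. Its order is generated by
\[
a_i<c_i<b_{i+1},\qquad a_{i+1}<d_i<b_i,\qquad c_1<\dots<c_{k-1},\qquad d_1>\dots>d_{k-1}.
\]
It contains $S_k$ and has a planar diagram~\cite{Kel81}. Other versions in the literature differ from this one only at the ends of the two chains. Let $\kelly(P)$ be the largest $k$ such that $P$ contains $\Kel_k$, or $1$ if there is none. Then $\kelly(P)\le\se(P)\le\dim(P)$.

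Several theorems reverse these inequalities in special situations. For a planar cover graph and a unique minimal element, Blake, Micek, and Trotter~\cite{BMT} proved $\dim(P)\le2\se(P)+2$. Hodor and Trotter~\cite{HT} strengthened this to $\dim(P)\le2\wheel(P)+2$, where the wheel is a particular poset containing the Kelly poset. Joret, Micek, Pilipczuk, and Walczak~\cite{JMPW} proved that posets of bounded cliquewidth are $\dim$-bounded, and that large dimension forces a large Kelly poset when the cover graph has bounded treewidth. For planar diagrams, $\dim(P)\le96\kelly(P)+672$ by~\cite{PD2}. For planar cover graphs, $\dim(P)=O(\se(P)^8)$ by~\cite{PD1}, where it is also announced that a large standard example forces a large Kelly poset in that setting. For general sparse classes, Micek and Wiechert~\cite{MW17} showed that a large standard example forces two long incomparable chains when a topological minor is excluded.

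Our first theorem needs neither an embedding nor a bound on treewidth.

\begin{theorem}\label{thm:kelly}
Let $t,k\ge3$, and let $P$ be a poset whose cover graph has no $K_t$ minor. If
\[
\se(P)\ge t^{3t^2(k+2)^{t^2}},
\]
then $P$ contains $\Kel_k$.
\end{theorem}

Hence Conjecture~\ref{con:minor} is equivalent to the assertion that, in every proper minor-closed class, Kelly posets are the only obstruction to small dimension. The hypothesis of Theorem~\ref{thm:kelly} cannot be weakened, and its bound cannot be made subexponential in $k$.

\begin{proposition}\label{prop:sharp}\leavevmode
\begin{enumerate}
\item Let $\calC$ be a class of graphs closed under subgraphs. Then $\se(P)$ is bounded by a function of $\kelly(P)$, over the posets with cover graphs in $\calC$, if and only if the graphs in $\calC$ exclude some fixed minor.
\item For every $r\ge1$ there is a poset $P$ with a $K_5$-minor-free cover graph, $\se(P)\ge2^r$, and $\kelly(P)<2r$.
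\end{enumerate}
\end{proposition}

The gluing theorem concerns a hereditary form of $\dim$-boundedness. Let $A$ and $B$ be subsets of a poset $P$. A \emph{pair} is an element $(a,b)\in A\times B$ with $a\not\le b$. Pairs $(a_1,b_1),\dots,(a_n,b_n)$ form an \emph{alternating cycle} if $a_i\le b_{i+1}$ for all $i$, cyclically. Let $\dim(A,B)$ be the least positive number of colors with which the pairs can be colored so that no alternating cycle is monochromatic. Let $\se(A,B)$ be the largest $n\ge0$ for which there are pairs $(a_1,b_1),\dots,(a_n,b_n)$ with $a_i\le b_j$ whenever $i\ne j$.

A class of graphs is \emph{tame} if it is closed under subgraphs and there is a nondecreasing function $f$ such that $\dim(A,B)\le f(\se(A,B))$ whenever $A$ and $B$ are subsets of a poset with cover graph in the class. Posets with cover graphs in a tame class are $\dim$-bounded, and the planar graphs are tame by~\cite{PD1}; see Section~\ref{sec:background}.

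In a tree-decomposition, the \emph{adhesion sets} at a node are the intersections of its bag with the bags of its neighbors. The \emph{adhesion} is the largest size of such a set. The \emph{torso} at a node arises from the graph induced on its bag by turning these sets into cliques. The \emph{padded torso} arises from the torso by adding, for each neighbor, two new vertices that are adjacent to each other and to the whole corresponding adhesion set.

\begin{theorem}\label{thm:gluing}
Let $\calC$ be a tame class and let $w\ge0$. The graphs that have a tree-decomposition of adhesion at most $w$ with all padded torsos in $\calC$ form a tame class.
\end{theorem}

We deduce this from Theorem~\ref{thm:layout}, a statement about arbitrary relations in the spirit of the theorem of Dvo\v{r}\'ak and Kr\'al'~\cite{DK12} on $\chi$-boundedness. In contrast to~\cite{JMPW}, the pieces may be arbitrarily large.

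Let $\calG_w$ consist of the graphs with a tree-decomposition of adhesion at most $w$ in which every bag has a subset $Z$ with the following properties:
\begin{enumerate}
\item $|Z|\le w$, and deleting $Z$ from the torso leaves a planar graph;
\item each adhesion set at this bag has at most two vertices outside $Z$.
\end{enumerate}

\begin{theorem}\label{thm:main}
For all $w\ge0$ and $k\ge3$ there is $d$ such that every poset with cover graph in $\calG_w$ and dimension at least $d$ contains $\Kel_k$.
\end{theorem}

The class $\calG_w$ contains the graphs of treewidth less than $w$ and the graphs that become planar after deleting $w$ vertices. More generally, it contains every graph $G$ with a set $X$ such that $G-X$ is planar and $G[X]$ has treewidth less than $w$ after the neighborhood of each component of $G-X$ is made a clique. The class $\calG_2$ contains all $K_{3,3}$-minor-free graphs, because these are built from planar graphs and $K_5$ by clique-sums of order at most two~\cite{Hall43}. Thus Theorem~\ref{thm:main} unifies, qualitatively, the known results for planarity and for treewidth.

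\section{Background material}\label{sec:background}

A \emph{witnessing path} from $x$ to $y$ is a path in the cover graph that starts at $x$, ends at $y$, and goes up at every step. It exists exactly when $x\le y$.

\begin{obs}\label{obs:split}
Every poset $P$ satisfies $\dim(P)\le\dim(P,P)$ and $\se(P,P)\le\max(2,\se(P))$.
\end{obs}

\begin{proof}
A set of incomparable pairs without an alternating cycle is reversed by one linear extension~\cite{TM77}. This gives the first inequality. For the second, take $n\ge3$ pairs with $a_i\le b_j$ for all $i\ne j$. For $i\neq j$, either of $a_i\le a_j$ and $b_j\le b_i$ would give $a_i\le b_i$. If $b_i\le a_j$ for any $i,j$, then $a_l\le b_i\le a_j\le b_l$ for an index $l\notin\{i,j\}$. So the $2n$ elements are distinct and induce $S_n$.
\end{proof}

We use two external results. The first is the version for subposets of the main theorem of~\cite{PD1}.

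\begin{theorem}[\cite{PD1}]\label{thm:planar}
The class of all subposets of posets with planar cover graphs is $\dim$-bounded.
\end{theorem}

It follows that the planar graphs are tame. Indeed, given $A,B\subseteq P$, attach a new minimal element below each $a\in A$ and a new maximal element above each $b\in B$. The cover graph remains planar. The subposet $Q$ on the new elements satisfies $\dim(A,B)\le\dim(Q)$ and $\se(Q)\le\max(1,\se(A,B))$.

The second is Colcombet's factorization theorem. A node of a rooted tree is \emph{inner} if it is neither the root nor a leaf. Suppose that the edges are labeled by elements of a semigroup. When $u$ is a proper ancestor of $v$, let $\lambda(u,v)$ be the product of the labels on the path from $u$ down to $v$.

\begin{theorem}[\cite{Col07}; see also~\cite{JMPW}]\label{thm:colcombet}
Let the edges of a rooted tree be labeled by elements of a semigroup of size $N$. There is a function $h$ from the inner nodes to $[N]$ with the following property. Suppose that distinct inner nodes $u,v,v'$ lie in this order on a downward path, that $h(u)=h(v)=h(v')$, and that no node between $u$ and $v'$ has a larger value. Then $\lambda(u,v')=\lambda(u,v)$.
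\end{theorem}

Deleting a bounded number of vertices is harmless.

\begin{lemma}\label{lem:apex}
If $\calC$ is tame, then so is the class of graphs $G$ such that $G-Z\in\calC$ for some set $Z$ of at most $w$ vertices.
\end{lemma}

\begin{proof}
Let $f$ witness that $\calC$ is tame. Let $P$ have cover graph $G$ with $G-Z\in\calC$, and let $A,B\subseteq P$. The cover relations of $P$ that avoid $Z$ generate a poset $P'$ with cover graph $G-Z$. For $Y\subseteq Z$, put
\[
A_Y:=\{a\in A:\{z\in Z:a\le z\}=Y\},\qquad
B_Y:=\{b\in B: z\not\le b\text{ for all }z\in Y\}.
\]
Every pair lies in some $A_Y\times B_Y$, and no witnessing path from $A_Y$ to $B_Y$ meets $Z$. Hence a pair with an element in $Z$ lies on no alternating cycle inside $A_Y\times B_Y$. Moreover, $P$ and $P'$ agree on $(A_Y\setminus Z)\times(B_Y\setminus Z)$. Therefore $\dim(A,B)\le2^wf(\se(A,B))$.
\end{proof}

\section{The Proof of Theorem~\ref{thm:kelly}}\label{sec:kelly}

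Fix $t,k\ge3$, a poset $P$ whose cover graph $G$ has no $K_t$ minor, and a standard example $a_1,\dots,a_n,b_1,\dots,b_n$ in $P$. For $S\subseteq[n]$, call an element $x$ a \emph{root} of $S$ if $x\le b_j$ for all $j\in S$. Call $x$ a \emph{top} of $S$ if $a_j\le x$ for all $j\in S$.

The excluded minor is used only in the next claim. It says that many roots cannot reach the elements $b_j$ independently of each other.

\begin{claim}\label{claim:merge}
Let $r_1,\dots,r_t$ be roots of a nonempty set $S$. Then two of them, with different indices, have a common upper bound that is a root of some $S'\subseteq S$ with $|S'|\ge|S|/t^2$. The dual statement holds for tops and common lower bounds.
\end{claim}

\begin{proof}
If $r_i\le r_{i'}$ for some $i\ne i'$, take $r_{i'}$ and $S':=S$. So assume that the roots are distinct and pairwise incomparable. Let $M$ be the set of elements lying above at least two of them. This set is closed upwards, it contains every $b_j$ with $j\in S$, and it contains no $r_i$. Suppose, contrary to the claim, that each element of $M$ lies below $b_j$ for fewer than $|S|/t^2$ indices $j\in S$.

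For $i\in[t]$ and $j\in S$, fix a witnessing path from $r_i$ to $b_j$, and let $m_{ij}$ be its first element in $M$. Let $V_i$ be the union, over $j\in S$, of the parts of these paths that precede $m_{ij}$. Each $V_i$ is connected and avoids $M$. Its elements lie above $r_i$ and above no other root, so $V_1,\dots,V_t$ are pairwise disjoint. Let $C_j$ be the union, over $i\in[t]$, of the parts from $m_{ij}$ to $b_j$. Each $C_j$ is connected, lies in $M$, and is adjacent to every $V_i$.

Now choose indices from $S$ one at a time. After choosing $j$, discard every $j'$ such that $m_{ij}\le b_{j'}$ for some $i$. This discards $j$ itself, and fewer than $|S|/t$ indices in total, so we can make $t$ choices. If $j$ is chosen before $j'$, then $C_j\cap C_{j'}=\emptyset$, because a common element $x$ would satisfy $m_{ij}\le x\le b_{j'}$ for some $i$. Thus $G$ has a $K_{t,t}$ minor, and so a $K_t$ minor. This is a contradiction.
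\end{proof}

The two chains of a Kelly poset must be built together, so we need to merge the same two indices on both sides.

\begin{claim}\label{claim:double}
For $\alpha\in[t^2]$, let $c^\alpha$ be a root and $d^\alpha$ a top of a nonempty set $S$. There are $\alpha<\beta$, a set $S'\subseteq S$ with $|S'|\ge|S|/t^{2t^2}$, a root $c$ of $S'$, and a top $d$ of $S'$ such that
\[
c^\alpha,c^\beta\le c\qquad\text{and}\qquad d\le d^\alpha,d^\beta.
\]
\end{claim}

\begin{proof}
We maintain a partition of $[t^2]$ into groups. Each group has a root of the current set that lies above $c^\alpha$ for all $\alpha$ in the group. Start with singletons. While there are at least $t$ groups, apply Claim~\ref{claim:merge} to the roots of $t$ of them, shrink the current set, and unite two groups. After $t^2-t+1$ steps there are $t-1$ groups, and one of them has at least $t$ members. Let $c$ be its root. Apply the dual form of Claim~\ref{claim:merge} to the tops $d^\alpha$ of $t$ members of this group. This gives $\alpha$, $\beta$ and $d$. We have shrunk the set at most $t^2$ times, each time by a factor of at most $t^2$.
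\end{proof}

A \emph{ladder} of length $\ell\ge1$ consists of indices $i_1,\dots,i_\ell\in[n]$ and elements $c_1\le\dots\le c_\ell$ and $d_1\ge\dots\ge d_\ell$ such that
\begin{enumerate}
\item $a_{i_j}\le c_j$ and $d_j\le b_{i_j}$ for all $j\le\ell$;
\item $c_j\le b_{i_{j+1}}$ and $a_{i_{j+1}}\le d_j$ for all $j<\ell$.
\end{enumerate}
Its indices are distinct, since $a_{i_j}\le b_{i_{j'}}$ for $j<j'$. We call $i_\ell$ its \emph{last index}, and $c_\ell,d_\ell$ its \emph{ends}. The ladder \emph{precedes} an index $i$ if $c_\ell\le b_i$ and $a_i\le d_\ell$.

\begin{claim}\label{claim:ladder}
If there is a ladder of length $k+2$, then $P$ contains $\Kel_k$.
\end{claim}

\begin{proof}
Renumber so that the indices and the steps of the ladder are both $0,\dots,k+1$. For $x\in P$, let $L(x):=\{j\in\{0,\dots,k+1\}:a_j\le x\}$. For $j\le i$ we have $a_j\le c_i$ and $d_i\le b_j$. For $j>i$ we have $c_i\le b_j$ and $a_j\le d_i$. Since $a_j\not\le b_j$, it follows that
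\begin{align*}
L(a_i)&=\{i\},& L(b_i)&=\{0,\dots,k+1\}\setminus\{i\},\\
L(c_i)&=\{0,\dots,i\},& L(d_i)&=\{i+1,\dots,k+1\}.
\end{align*}
Consider $a_i,b_i$ for $i\in[k]$ and $c_i,d_i$ for $i\in[k-1]$. Their sets $L(\cdot)$ are pairwise different, and the inclusions among these sets are exactly the relations of $\Kel_k$. All relations of $\Kel_k$ hold in $P$ by the definition of a ladder. No other relation holds, because $x\le y$ implies $L(x)\subseteq L(y)$.
\end{proof}

It remains to grow a long ladder. We measure progress lexicographically, as is done with height vectors in~\cite{JMOW}.

\begin{proof}[Proof of Theorem~\ref{thm:kelly}]
Put $\rho:=t^{3t^2}$ and $N:=(k+2)^{t^2}$, and assume that $n\ge\rho^N$. Suppose that no ladder has length $k+2$. We maintain a set $S\subseteq[n]$ and a list of fewer than $t^2$ ladders, with this invariant:
\begin{quote}
every ladder precedes all indices in $S$, and also the last index of every later ladder in the list.
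\end{quote}
Initially $S=[n]$ and the list is empty.

A step goes as follows. Remove an index $i$ from $S$, and append the ladder of length $1$ with index $i$ and ends $a_i,b_i$. The invariant still holds, since $a_i\le b_j$ and $a_j\le b_i$ for $j\neq i$. If the list has fewer than $t^2$ members, the step is over.

Otherwise, apply Claim~\ref{claim:double} to the ends $c^\alpha,d^\alpha$ of the $t^2$ ladders, and obtain $\alpha<\beta$, $S'$, $c$ and $d$. Let $i'$ be the last index of ladder $\beta$. Ladder $\alpha$ precedes $i'$, and
\[
c^\alpha\le c,\qquad d\le d^\alpha,\qquad a_{i'}\le c^\beta\le c,\qquad d\le d^\beta\le b_{i'}.
\]
So we can extend ladder $\alpha$ by the index $i'$ and the new ends $c,d$. Do this, delete all later ladders, and replace $S$ by $S'$. The extended ladder precedes every index in $S'$, and all earlier ladders precede $i'$. Hence the invariant is restored.

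A step can be made whenever $|S|\ge2$, and it divides $|S|$ by at most $2t^{2t^2}\le\rho$. So we can make $N$ steps. Record the lengths of the ladders as a vector, padded with zeros to $t^2$ entries. Every step increases this vector lexicographically, so we see $N+1$ different vectors. But all entries lie in $\{0,\dots,k+1\}$, which allows only $N$ vectors. Therefore a ladder of length $k+2$ exists, and Claim~\ref{claim:ladder} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) One direction is Theorem~\ref{thm:kelly}. For the other, suppose that $\calC$ excludes no minor. Then $\calC$ contains a subdivision of every graph of maximum degree at most $3$.

Given $n\ge3$, take for each $i\in[n]$ a binary tree directed away from its root $a_i$, with leaves $x_{ij}$ for $j\ne i$. Take for each $j\in[n]$ a binary tree directed towards its root $b_j$, with leaves $y_{ij}$ for $i\ne j$. Add the edges $x_{ij}\to y_{ij}$. Some subdivision of this graph lies in $\calC$; we orient it in the inherited way. It has no directed cycle, and any two vertices are joined by at most one directed path, so it is the cover graph of a poset $P$. This poset contains $S_n$. For every element of $P$, either the elements below it or the elements above it form a chain. This fails for $c_2$ in $\Kel_k$ when $k\ge4$, so $\kelly(P)\le3$.

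(ii) We use a variant of the example in~\cite{JMW17} whose dimension is exponential in its height. Take a complete binary tree with $2^r$ leaves, and two elements $p_u,q_u$ for each node $u$. Whenever $v$ is a child of $u$ with sibling $v'$, impose
\[
p_u<p_v,\qquad q_v<q_u,\qquad q_v<p_{v'}.
\]
For leaves $x,y$ we have $q_x<p_y$ exactly when $x\ne y$, so $\se(P)\ge2^r$. The height is at most $2r$, whereas $\Kel_k$ has height $k+1$. So $\kelly(P)<2r$. Finally, add all edges $p_uq_u$ to the cover graph. The six elements belonging to a node and its two children then span a $K_{3,3}$, and these graphs are glued along single edges in a tree-like way. Hence there is no $K_5$ minor.
\end{proof}

\section{The Proof of Theorems~\ref{thm:gluing} and~\ref{thm:main}}\label{sec:gluing}

Most of the argument does not involve graphs. A \emph{relation} $(A,B)$ consists of disjoint finite sets $A,B$ and a subset $\prec$ of $A\times B$. We define pairs, alternating cycles, $\dim(A,B)$ and $\se(A,B)$ as before, with $\prec$ in place of $\le$. Subsets of $A$ and $B$ inherit the relation. A coloring of pairs is \emph{proper} if no alternating cycle is monochromatic. Repeated pairs are allowed in an alternating cycle.

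A shortest monochromatic alternating cycle $(a_1,b_1),\dots,(a_n,b_n)$ is \emph{strict}. This means that $n\ge2$, and that $a_i\prec b_j$ holds only for $j\equiv i+1\pmod n$.

A \emph{layout} of $(A,B)$ is a rooted tree in which the elements of $A\cup B$ are leaves; other leaves are permitted. A node is \emph{below} $u$ if it is $u$ or a descendant of $u$, and is \emph{outside} $u$ otherwise. Let $A_u$ and $B_u$ be the sets of elements of $A$ and $B$ below $u$.

Two elements $a,a'\in A_u$ are \emph{twins at $u$} if $a\prec b\Leftrightarrow a'\prec b$ for all $b\in B\setminus B_u$. Twins in $B_u$ are defined symmetrically. A \emph{transversal} at $u$ is a relation $(A',B')$ with $A'\subseteq A_u$ and $B'\subseteq B_u$ that has at most one element of $A'$ and at most one element of $B'$ below each child of $u$. We speak of a \emph{$(q,d)$-layout} if, at every node $u$,
\begin{enumerate}
\item each of $A_u$ and $B_u$ has at most $q$ classes of twins;
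\item every transversal has dimension at most $d$.
\end{enumerate}
We number the classes of twins at $u$ by elements of $[q]$, and call the number of the class of $x$ the \emph{label of $x$ at $u$}. A $(q,d)$-layout remains one when elements are deleted from the relation.

\begin{theorem}\label{thm:layout}
There is a function $F$ such that every relation with a $(q,d)$-layout and with $\se(A,B)\le s$ satisfies $\dim(A,B)\le F(q,d,s)$.
\end{theorem}

The proof has three stages. We first cross one level of the tree at a multiplicative cost. We then treat trees of any depth under a homogeneity assumption. Finally, we arrange homogeneity with Colcombet's theorem, following its use in~\cite{BP20,JMPW}.

\begin{lemma}\label{lem:level}
Let $u$ be a node of a $(q,d)$-layout. If $D\ge1$ and $\dim(A_v,B_v)\le D$ for every child $v$ of $u$, then $\dim(A_u,B_u)\le2q^2dD$.
\end{lemma}

\begin{proof}
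Fix $\alpha,\beta\in[q]$. Below each child $v$, keep only the elements of $A_v$ with label $\alpha$ at $v$ and the elements of $B_v$ with label $\beta$ at $v$. It suffices to color the remaining pairs properly with $d+dD$ colors.

First consider the pairs whose two elements lie below different children. Form a transversal by choosing a remaining element $a_v\in A_v$ and a remaining element $b_v\in B_v$, whenever they exist, with $a_v\prec b_v$ if possible. Let $\pi$ send each remaining element to the chosen one on its side and below the same child. Then $a\prec b$ implies $\pi(a)\prec\pi(b)$, and the converse holds when $a$ and $b$ lie below different children. So $\pi$ maps our pairs to pairs and preserves alternating cycles. We pull back a proper $d$-coloring of the transversal.

Next consider the pairs that lie below a single child. Choose the transversal again, now with $a_v\not\prec b_v$ if possible. Give a pair below $v$ two colors: its color in a proper $D$-coloring for $(A_v,B_v)$, and the color of $(a_v,b_v)$ in a proper $d$-coloring of the transversal. A monochromatic alternating cycle cannot stay below one child. Replace each maximal run of its pairs below a child $v$ by $(a_v,b_v)$. This gives a monochromatic alternating cycle in the transversal, which is impossible.
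\end{proof}

Call a layout \emph{homogeneous} if, for every node $v$ with parent $u$, all elements of $A_v$ are twins at $u$ and all elements of $B_v$ are twins at $u$. Such layouts resemble the delayed decompositions of graphs used in~\cite{BT23}. The next proof concentrates on the nodes at which $\se$ is as large as possible, an idea used for clique number in~\cite{CPST13}.

\begin{lemma}\label{lem:homogeneous}
Let $s,D\ge1$, and let $(A,B)$ have a homogeneous $(q,d)$-layout and satisfy $\se(A,B)\le s$. Suppose that $\dim(A_v,B_v)\le D$ whenever $\se(A_v,B_v)<s$. Then
\[
\dim(A,B)\le4q^2(2q^2d)^3D.
\]
\end{lemma}

\begin{proof}
Call a node $v$ \emph{full} if $\se(A_v,B_v)=s$. Ancestors of full nodes are full, and we may assume that the root is full. Add a path of two new nodes above the root; this preserves all hypotheses. For a pair $p=(a,b)$, let $\ell(p)$ be the deepest full node that has both $a$ and $b$ below it. The \emph{anchor} $y(p)$ is the grandparent of $\ell(p)$.

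Alternating cycles cannot move far from their anchors.

\begin{claim}\label{claim:anchor}
Let the pairs $p_i=(a_i,b_i)$ form a strict alternating cycle. Then, for every $i$, the element $b_{i+1}$ is below $y(p_i)$ and the element $a_i$ is below $y(p_{i+1})$.
\end{claim}

\begin{proof}
The two statements are dual, so we prove the first. Let $v:=\ell(p_i)$, and let $g$ be the parent of $v$. Thus $y(p_i)$ is the parent of $g$. Suppose that $b_{i+1}$ is outside $y(p_i)$. Since $a_i\in A_g$, homogeneity gives $a\prec b_{i+1}$ for all $a\in A_g$. By strictness $a_{i-1}\not\prec b_{i+1}$, so $a_{i-1}$ is outside $g$. Since $a_{i-1}\prec b_i$ and $b_i\in B_v$, homogeneity now gives $a_{i-1}\prec b$ for all $b\in B_v$.

Consequently, the pair $(a_{i-1},b_{i+1})$ can be added to any $s$ pairs witnessing that $v$ is full. This contradicts $\se(A,B)\le s$.
\end{proof}

For a node $y$ and labels $\alpha,\beta\in[q]$, we define a \emph{truncation} of $(A_y,B_y)$. Below each full great-grandchild $z$ of $y$, keep just one element $a_z\in A_z$ with label $\alpha$ at $z$ and one element $b_z\in B_z$ with label $\beta$ at $z$, whenever these exist. Choose them with $a_z\prec b_z$ if possible. Keep all elements of $A_y\cup B_y$ that are not below a full great-grandchild. The part of the truncation below any great-grandchild has dimension at most $D$. By three rounds of Lemma~\ref{lem:level}, the truncation has a proper coloring with $(2q^2d)^3D$ colors. Fix one for each triple $(y,\alpha,\beta)$.

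Below a full great-grandchild $z$, let $\pi$ send the elements of $A_z$ with label $\alpha$ to $a_z$, and the elements of $B_z$ with label $\beta$ to $b_z$. Let $\pi$ fix the elements that are not below such a node. For $a\in A_y$ and $b\in B_y$ in the domain of $\pi$, we have:
\begin{enumerate}
\item[(T1)] if $a\prec b$, then $\pi(a)\prec\pi(b)$;
\item[(T2)] if $a$ and $b$ are not below the same full great-grandchild of $y$, then $\pi(a)\prec\pi(b)$ implies $a\prec b$.
\end{enumerate}

We now color a pair $p=(a,b)$. Let $\alpha$ and $\beta$ be the labels of $a$ and $b$ at the respective children of $\ell(p)$ that have them below. Use the truncation for $(y(p),\alpha,\beta)$. By the choice of $\ell(p)$ and by (T2), $\pi(p):=(\pi(a),\pi(b))$ is a pair of this truncation. The color of $p$ consists of the depth of $y(p)$ modulo $4$, the labels $\alpha$ and $\beta$, and the color of $\pi(p)$. This uses the stated number of colors.

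Suppose that the pairs $p_i=(a_i,b_i)$ form a monochromatic strict alternating cycle. By Claim~\ref{claim:anchor}, the anchors of $p_i$ and $p_{i+1}$ are both ancestors of $a_i$, so one is below the other. It follows that an anchor $y$ of least depth has all the other anchors below it. Call $p_i$ \emph{high} if its anchor is $y$. Every other pair of the cycle has its anchor at least four levels below $y$. All high pairs were colored through the same truncation.

Let $p_i$ be high, and let $p_j$ be the next high pair along the cycle, possibly $p_i$ itself. We show that $\pi(a_i)\prec\pi(b_j)$. If $p_j$ immediately follows $p_i$, this is (T1).

Otherwise, the anchors of $p_{i+1},\dots,p_{j-1}$ all lie below one node $v$ exactly four levels below $y$. Then $b_{i+1}$ is below $v$, and by Claim~\ref{claim:anchor} so are $a_i$ and $b_j$. The parent $z$ of $v$ is a full great-grandchild of $y$. The labels of $a_i$ and $b_j$ at $z$ are $\alpha$ and $\beta$. By homogeneity, $b_{i+1}$ also has label $\beta$ at $z$. Since $a_i\prec b_{i+1}$, the representatives were chosen with $a_z\prec b_z$. This says that $\pi(a_i)\prec\pi(b_j)$.

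Hence the images of the high pairs form a monochromatic alternating cycle in the truncation. This contradiction shows that our coloring is proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layout}]
We use induction on $s$. For $s=0$ there are no pairs, and we put $F(q,d,0):=1$. Let $s\ge1$, put $D:=F(q,d,s-1)$, and let $T$ be a $(q,d)$-layout of $(A,B)$. Every subrelation $(A',B')$ with $\se(A',B')<s$ has dimension at most $D$.

Twins at a node remain twins at its parent. So we can assign to each edge $uv$, with $u$ the parent, two maps $[q]\to[q]$ that turn labels at $v$ into labels at $u$, one for $A$ and one for $B$. Under composition, such pairs of maps form a semigroup of size $N:=q^{2q}$. The product $\lambda(u,v)$ turns labels at $v$ into labels at $u$ for every proper ancestor $u$ of $v$. Let $h$ be given by Theorem~\ref{thm:colcombet}, and put
\[
D_0:=d,\qquad D_j:=4q^4(2q^2D_{j-1})^3D\quad\text{for }j\in[N].
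\]
We prove the following by induction on $j\in\{0,\dots,N\}$.
\begin{quote}
$(\ast_j)$ Let $u$ be a node, $A'\subseteq A_u$ and $B'\subseteq B_u$. Suppose that every inner node $v$ strictly below $u$ with $h(v)>j$ has at most one element of $A'$ and at most one element of $B'$ below it. Then $\dim(A',B')\le D_j$.
\end{quote}
For $j=0$, the relation $(A',B')$ is a transversal at $u$. For $j=N$ and $u$ the root, the hypothesis is empty, and we obtain the theorem with $F(q,d,s):=D_N$.

Let $j\ge1$. We may assume that $u$ is not a leaf. Let $V$ consist of the inner nodes $v$ strictly below $u$ such that $h(v)\ge j$ and no node strictly between $u$ and $v$ has value greater than $j$. Let $T'$ be the tree on $\{u\}\cup V\cup A'\cup B'$ with the ancestor relation inherited from $T$. A node of $V$ with value greater than $j$ has no other node of $V$ below it, and it has at most one element of each of $A'$ and $B'$ below it.

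Every transversal of $T'$ at a node $x\in\{u\}\cup V$ satisfies the hypothesis of $(\ast_{j-1})$ at $x$. This is trivial if $x\in V$ and $h(x)>j$. Otherwise it holds because every inner node strictly below $x$ with value at least $j$ lies below a child of $x$ in $T'$. Therefore $T'$ is a $(q,D_{j-1})$-layout of $(A',B')$.

Define the \emph{type} of an element as its label, in the original layout, at its deepest ancestor in $V$ of value $j$. If it has no such ancestor, its type is $1$. Keep only the elements of $A'$ of one fixed type and the elements of $B'$ of one fixed type. We check that $T'$ is then homogeneous.

Let $v$ be a child of $x$ in $T'$. There is nothing to check if $x=u$, since no element lies outside $u$. There is also nothing to check if $v$ is an element or $h(v)>j$. In the remaining case, $x,v\in V$ and $h(x)=h(v)=j$. Take an element below $v$, and let $v'$ be its deepest ancestor in $V$ of value $j$. We have $\lambda(x,v')=\lambda(x,v)$, either because $v'=v$ or by Theorem~\ref{thm:colcombet}. So the label of the element at $x$ is the image of its type under $\lambda(x,v)$. Hence all kept elements of $A'$ below $v$ are twins at $x$, and the same holds for $B'$.

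Lemma~\ref{lem:homogeneous} bounds the dimension for each of the $q^2$ choices of types by $4q^2(2q^2D_{j-1})^3D$. Summing over these choices proves $(\ast_j)$.
\end{proof}

We return to cover graphs.

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
The class in question is closed under subgraphs. Let $f$ witness that $\calC$ is tame, and let $P$ be a poset whose cover graph $G$ has a tree-decomposition as in the statement. Root the tree. Write $X_u$ for the bag at $u$, and $Y_u$ for its intersection with the bag of the parent.

Let $A,B\subseteq P$, regarded as disjoint copies with $a\prec b$ meaning $a\le b$, and put $s:=\se(A,B)$. Attach each element of $A$ and of $B$, as a new leaf, to a node whose bag contains it. We show that this is a $(2^w,f(s))$-layout. Theorem~\ref{thm:layout} then gives $\dim(A,B)\le F(2^w,f(s),s)$, as required.

Let $u$ be a nonroot node of the decomposition. A witnessing path between an element below $u$ and an element outside $u$ meets $Y_u$. So the class of twins of $a\in A_u$ is determined by $\{y\in Y_u:a\le y\}$, and dually for $B_u$. This gives at most $2^w$ classes on each side. At the root and at the new leaves there is at most one class.

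Now let $(A',B')$ be a transversal at a node $u$ of the decomposition. We build an acyclic orientation of a subgraph of the padded torso at $u$. Keep each edge of the torso whose ends are comparable in $P$, directed upwards. An element $x$ of the transversal that is attached directly to $u$ is represented by the vertex $x^*:=x$.

For a child $v$ of $u$ in the decomposition, use its two padding vertices as follows.
\begin{enumerate}
\item If $a\in A'$ is below $v$, represent it by one padding vertex $a^*$, with an edge $a^*\to y$ for each $y\in Y_v$ such that $a\le y$.
\item If $b\in B'$ is below $v$, represent it by the other padding vertex $b^*$, with an edge $y\to b^*$ for each $y\in Y_v$ such that $y\le b$.
\item If both exist and $a\le b$, add the edge $a^*\to b^*$.
\end{enumerate}

A directed path from $a^*$ to $b^*$ clearly implies $a\le b$. Conversely, take a witnessing path from $a\in A'$ to $b\in B'$. If it avoids $X_u$, then $a$ and $b$ are below the same child, and we have the edge $a^*\to b^*$. Otherwise, consider its vertices in $X_u$. Two consecutive ones are adjacent in $G$ or lie in a common adhesion set, so they are joined by a kept edge of the torso. The first of them is $a^*$ or receives an edge from $a^*$. The last is $b^*$ or sends an edge to $b^*$.

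Thus $(A',B')$ is realized by two subsets of the poset generated by our digraph. The cover graph of that poset is a subgraph of the padded torso, so it belongs to $\calC$. Hence $\dim(A',B')\le f(\se(A',B'))\le f(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a tree-decomposition witnessing $G\in\calG_w$, a bag of it, and the corresponding set $Z$. After deleting $Z$, the padded torso consists of a planar graph and complete graphs on at most four vertices, each glued to it along a clique of size at most two. So it is planar. By Theorem~\ref{thm:planar}, Lemma~\ref{lem:apex} and Theorem~\ref{thm:gluing}, the class $\calG_w$ is contained in a tame class. By Observation~\ref{obs:split}, posets with cover graphs in $\calG_w$ are $\dim$-bounded.

No torso has a $K_{w+5}$ minor, and a complete minor of $G$ is a minor of some torso. So $G$ has no $K_{w+5}$ minor. Therefore sufficiently large dimension gives a standard example large enough for Theorem~\ref{thm:kelly} with $t=w+5$, and that theorem gives $\Kel_k$.
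\end{proof}

\section{Open problems}\label{sec:open}

Conjecture~\ref{con:minor} remains open. By the structure theorem of Robertson and Seymour~\cite{RS03}, Theorem~\ref{thm:gluing} and Lemma~\ref{lem:apex}, it would suffice to prove tameness for graphs drawn on a fixed surface with boundedly many vortices of bounded width, padded along cliques. Theorem~\ref{thm:kelly} would then supply the Kelly posets.

The case $t=5$ already shows what our argument lacks. Wagner's theorem~\cite{Wag37} gives adhesion sets of size three, and padding a triangle destroys planarity. A positive answer to the next question would settle this case.

\begin{question}
Consider the graphs obtained from planar graphs by gluing copies of $K_5$ along triangles. Do their subgraphs form a tame class?
\end{question}

The quantitative side of Theorem~\ref{thm:kelly} is also unresolved. For fixed $t$, our upper bound on $\se(P)$ is exponential in a power of $\kelly(P)$, while Proposition~\ref{prop:sharp} gives a single exponential from below. For planar diagrams the dependence is linear~\cite{PD2}.

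\begin{question}
For which minor-closed classes of cover graphs is $\se(P)$ bounded by a polynomial in $\kelly(P)$?
\end{question}

\end{document}
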